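\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}

\title[Non-resultant systems and real K3 surfaces]{Real K3 surfaces
without real points and connected components of spaces of
non-resultant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
A system of $n$ real forms of degree $m$ in $n$ variables is
non-resultant if it has no real zeros except the origin. Connected
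components of the space of such systems were known for binary forms
and for ternary quadratic forms. We determine them in the two next
cases. Systems of three ternary cubics form exactly eight components,
and systems of four quaternary quadrics form exactly seven. In both
cases the topological index is the only invariant.

The proof uses periods of real K3 surfaces without real points. As
applications, we classify up to deformation real cubic endomorphisms
of $\bp^2$ and real quadratic endomorphisms of $\bp^3$, and we show
that the non-trivial extreme rays of the cones dual to sums of
squares form a connected set for ternary sextics and for quaternary
quartics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secIntro}

In \cite{Vassiliev1} and \cite{Vassiliev2}, Vassiliev studied the
topology of spaces of real homogeneous polynomial systems without
non-trivial real zeros. He computed their cohomology for systems of
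binary forms, and their rational homology for systems of ternary
quadratic forms. Invariants of rigid isotopy of systems of quadrics
in any number of variables were constructed by Agrachev
\cite{Agrachev}.

When the number of equations equals the number of variables, the
systems with a real zero form a hypersurface, and the first question
is to find the connected components of its complement. Let $\cN(n,m)$
be the space of systems $f=(f_1,\dots,f_n)$ of real forms of degree
$m$ on $\br^n$ with $f^{-1}(0)=\{0\}$. Equivalently, these are
homogeneous vector fields with an isolated singular point. The {\it
index} $\ind f$, that is, the degree of
$f/|f|:S^{n-1}\to S^{n-1}$, is constant on each component. Its
possible values are known: the Petrovsky--Oleinik--Arnold inequality
bounds them \cite{Arnold}, and Khovanskii \cite{Khovanskii} proved
that the bound is sharp. It remains to ask whether two systems with
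the same index can be joined by a path in $\cN(n,m)$.

The components are obvious for $m=1$. For $n=2$ their description
goes back to Brockett \cite{Brockett} and Segal \cite{Segal}, and the
case $(n,m)=(3,2)$ is covered by \cite{Vassiliev2}. Among the
remaining pairs there are two minimal ones, $(3,3)$ and $(4,2)$. As
far as we know, both were open.

In this paper we settle these two cases (Theorem \ref{themain}). The
space $\cN(3,3)$ has exactly eight components, with indices $\pm1$,
$\pm3$, $\pm5$, $\pm7$. The space $\cN(4,2)$ has exactly seven
components, with indices $0$, $\pm2$, $\pm4$, $\pm6$.

In both cases the form $f_1^2+\dots+f_n^2$ defines a real K3 surface
without real points: a double plane in the first case, and a quartic
in the second. A general system amounts to this surface with a pair
of elliptic pencils (Sect. \ref{subsecK3}). The pencils give a
hyperplane in a $10$-dimensional hyperbolic space, and this
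hyperplane must meet a certain convex polyhedron. Up to symmetries of
the polyhedron there are only four such hyperplanes (Sects
\ref{subsecLattice} and \ref{subsecEnum}), and each of them gives a
single family of systems (Sect. \ref{subsecPeriods}).

The result is related to two other questions. First, it holds as well
for systems without complex zeros, which are real endomorphisms of
projective space (Sect. \ref{subsecEnd}). Second, systems of maximal
index correspond to the extreme linear inequalities, described by
Blekherman \cite{Blekherman}, which separate sums of squares from
non-negative forms in Hilbert's two minimal cases. We show that these
inequalities form one connected family (Sect. \ref{subsecSOS}).

Several ideas used below are due to others. The relation between sums
of squares and the Picard group of the associated surface was found
by Colliot-Th\'el\`ene \cite{ColliotThelene}, and the two families of
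complex K3 surfaces which occur here were studied in \cite{BHORS}.
The method of finding components of real moduli from periods, and of
passing through a wall by a reflection of the lattice, is that of
Nikulin \cite{Nikulin79}; see also Nikulin and Saito
\cite{NikulinSaito} for double coverings, and Degtyarev and Itenberg
\cite{DegtyarevItenberg} for quartics. In our situation the
reflections in some walls do not preserve the pencils, and these
walls do separate components. The reduction which deals with them
uses roots familiar from Vinberg's work \cite{Vinberg}.

The proof depends on the Torelli theorem for K3 surfaces, and we make
no claim about larger $n$ or $m$.

\section{Connected components of $\cN(3,3)$ and $\cN(4,2)$}
\label{secMain}

From now on $(n,m)$ is $(3,3)$ or $(4,2)$, and we treat the two cases
together. Put $\kappa=n-2$. Then
\begin{equation}
\kappa m=n,\qquad \kappa m^2=10-\kappa .
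\label{numerics}
\end{equation}

We call a system $f$ {\it regular} if the form $F=f_1^2+\dots+f_n^2$
defines a non-singular complex hypersurface in $\bp^{n-1}$. Let $\cR$
be the space of regular real systems, $\cE$ the space of real systems
without non-trivial complex zeros, and $\cN=\cN(n,m)$. A common zero
of the $f_i$ is a singular point of $F=0$, so
$$
\cR\subset\cE\subset\cN .
$$
The set $\cR$ is Zariski open and contains $(x_1^m,\dots,x_n^m)$.
Hence it is dense in $\cE$ and in $\cN$. The group
$G=GL(n,\br)\times O(n)$ acts on the three spaces by changes of
coordinates in the source and in the target. Multiplication of $f$ by
a positive number is included in this action.

\subsection{Reduction to real K3 surfaces with two quaternionic
elliptic pencils}\label{subsecK3}

Let $X$ be a K3 surface with an anti-holomorphic involution $\sigma$.
A line bundle on $X$ is called {\it real} (respectively, {\it
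quaternionic}) if $\sigma$ lifts to an anti-linear map $j$ of the
bundle with $j^2=1$ (respectively, $j^2=-1$). For a holomorphic
bundle we require $j$ to be anti-holomorphic. We denote a line bundle
and its class in $H^2(X;\bz)$ by the same letter.

By a {\it K3 datum} we mean a collection $(X,\sigma,H,\{A,B\})$ with
the following properties:

\smallskip
\noindent (a) $\sigma$ has no fixed points;

\noindent (b) $H$ is a real holomorphic line bundle with
$H^2=2\kappa$; if $n=3$, then $|H|$ is a double covering of $\bp^2$
ramified in a non-singular sextic, and if $n=4$, then $|H|$ embeds
$X$ in $\bp^3$;

\noindent (c) $A$ and $B$ are quaternionic holomorphic line bundles
with $A^2=B^2=0$ and $A+B=mH$.
\smallskip

By \eqref{numerics}, we then have $A\cdot B=10-\kappa$ and
$A\cdot H=B\cdot H=n$.

A regular system $f$ gives a K3 datum. If $n=4$, let $X\subset\bp^3$
be the quartic $F=0$, and put $y=(f_1,f_2,f_3,f_4)$. If $n=3$, let
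$X$ be the double plane $w^2+F=0$, and put $y=(f_1,f_2,f_3,w)$.
Complex conjugation $\sigma$ acts freely on $X$ because $F$ is
positive. Let $H$ be the pull-back of $\mathcal O(1)$. The real
sections $y_i$ of $mH$ have no common zeros, and they map $X$ to the
quadric
$$
y_1^2+y_2^2+y_3^2+y_4^2=0 .
$$
This quadric has positive discriminant and no real points. So
conjugation preserves each ruling and acts on its base $\bp^1$ as the
antipodal map. Therefore $\mathcal O(1,0)$ and $\mathcal O(0,1)$ are
quaternionic, and we take their pull-backs for $A$ and $B$.

For any K3 datum, an irreducible curve $C\subset X$ with
$C\cdot H\le n-2$ is non-singular rational, and so it does not move.
Thus
\begin{equation}
C\cdot H\ge n-1\quad\text{for every divisor $C$ with }h^0(C)\ge2 .
\label{moving}
\end{equation}

\begin{lemma}\label{lemdatum}
Every K3 datum comes from a regular system, which is unique up to
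$G$. In a continuous family of K3 data the system can locally be
chosen continuously.
\end{lemma}

\begin{proof}
By Riemann--Roch, $h^0(A)\ge2$. Suppose that $|A|$ has a fixed part
$Z\ne0$. By \eqref{moving}, $Z\cdot H=1$, so $|H|$ maps $Z$
isomorphically onto a line. The curve $Z$ is $\sigma$-invariant.
Hence the line is real and $Z$ has real points, contrary to (a). So
$|A|$ has no fixed part, and $A$ is a multiple of an elliptic pencil.
Since $2(n-1)>n$, it follows from \eqref{moving} that $|A|$ is itself
an elliptic pencil. The same holds for $|B|$.

As $A\cdot B>0$, the two pencils map $X$ onto $\bp^1\times\bp^1$.
Therefore multiplication embeds $H^0(A)\otimes H^0(B)$ into
$H^0(mH)$. Its image $V$ has dimension $4$, and the elements of $V$
satisfy exactly one quadratic relation up to a factor.

Choose the quaternionic structures $j$ on $A$ and $B$ so that their
product is the real structure of $mH$. Take non-zero $s\in H^0(A)$
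and $s'\in H^0(B)$, and put $a=ss'$, $b=s\,j(s')$. Then
$\bar a=j(s)j(s')$ and $\bar b=-j(s)s'$, so $a\bar a+b\bar b=0$.
Writing $a=y_1+iy_2$ and $b=y_3+iy_4$, we get a real basis of $V$
with $\sum y_i^2=0$. Such a basis is unique up to $O(4)$ and a
positive factor.

Fix a real basis of $H^0(H)$; it is unique up to $GL(n,\br)$. If
$n=4$, the $y_i$ are real quadratic forms. The quartic $\sum y_i^2$
is non-zero and vanishes on $X$, so it is the equation of $X$. We
take $f=y$.

Let $n=3$, and let $\tau$ be the involution of the double covering.
It commutes with $\sigma$ and acts as $-1$ on
$H^\perp\subset H^2(X;\bz)$. Hence it interchanges $A$ and $B$, and
it acts non-trivially on $V$. The anti-invariant part of $H^0(3H)$ is
one-dimensional, and the invariant part consists of the cubic forms.
The definite quadratic relation is preserved by $\tau$. So, after an
orthogonal change, $y_1,y_2,y_3$ are cubic forms and $y_4$ is
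anti-invariant. Then $y_4^2+(y_1^2+y_2^2+y_3^2)=0$ is the equation of
the double plane. We take $f=(y_1,y_2,y_3)$, which is determined up
to $O(3)$ and a positive factor.

In a family, the spaces of sections used above have constant
dimension. They form vector bundles, and all the choices can locally
be made continuously.
\end{proof}

\subsection{The lattice of real line bundles}\label{subsecLattice}

Fix a K3 datum. Let $L=H^2(X;\bz)$ and $c=\sigma^\ast$. Denote by $M$
and $N$ the sublattices of $L$ on which $c$ is $+1$ and $-1$
respectively. The classes $H$, $A$, $B$ lie in $N$. We use two
results of \cite[\S\S3.6, 3.10]{Nikulin79}.

\smallskip
\noindent (N1) If $\sigma$ has no fixed points, then
$M\cong U(2)\oplus E_8(2)$. In particular, $M$ has signature $(1,9)$,
all squares in $M$ are divisible by $4$, and $N$ has signature
$(2,10)$ and determinant $2^{10}$.

\noindent (N2) Every automorphism of the discriminant quadratic form
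of this lattice $M$ is induced by an automorphism of $M$.
\smallskip

Let $\Lambda\subset N$ be the group of classes of all real
$C^\infty$ line bundles on $X$. It contains $H$. It also contains
$v-c(v)$ for every $v\in L$, since this is the class of
$\xi\otimes\sigma^\ast\bar\xi$ when $c_1(\xi)=v$. On $\Lambda$ we use
the form
$$
\langle x,y\rangle=\tfrac12\,x\cdot y .
$$

\begin{lemma}\label{lemlattice}
The lattice $(\Lambda,\langle\ ,\ \rangle)$ is odd and unimodular.
The set $N\setminus\Lambda$ consists of the halves of the
characteristic vectors of $\Lambda$. It contains $A$, and
$x\cdot x\equiv0\pmod 4$ for all $x\in N\setminus\Lambda$. In
particular, every automorphism of $\Lambda$ preserves $N$.
\end{lemma}

\begin{proof}
The quotient $Y=X/\sigma$ is a closed oriented $4$-manifold. Let
$\bz^-$ be the local system defined by the covering $p:X\to Y$. Real
line bundles on $X$ correspond to plane bundles on $Y$ with
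orientation system $\bz^-$, and these are classified by their Euler
classes. So $\Lambda=p^\ast H^2(Y;\bz^-)$. This group has finite
index in $N$, and $\langle\ ,\ \rangle$ is the cup product on $Y$,
which is unimodular modulo torsion by Poincar\'e duality. Comparing
the determinants $2^{12}$ and $2^{10}$, we get $[N:\Lambda]=2$.

No line bundle on $X$ is both real and quaternionic. Otherwise the
trivial bundle would be quaternionic, and there would be a continuous
function $u:X\to S^1$ with $u\circ\sigma=-u$. As $X$ is simply
connected, $u=e^{i\theta}$. Then $\theta\circ\sigma-\theta$ is a
non-zero constant which changes sign under $\sigma$, and this is
impossible. Hence $A\notin\Lambda$, and $N\setminus\Lambda=A+\Lambda$
consists of classes of quaternionic bundles.

Let $x$ be such a class. With invariant metrics and an invariant
connection, the Dolbeault operator twisted by this bundle commutes
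with an anti-linear map of square $-1$. So its index $2+x\cdot x/2$
is even, that is, $x\cdot x\equiv0\pmod4$. For $x=A+y$ with
$y\in\Lambda$, this says that
$\langle 2A,y\rangle\equiv\langle y,y\rangle\pmod2$. Thus $2A$ is
characteristic. Since $2A\notin2\Lambda$, the lattice $\Lambda$ is
odd.
\end{proof}

So $\Lambda$ has an orthogonal basis $e_1,e_2,v_1,\dots,v_{10}$ with
$\langle e_i,e_i\rangle=1$ and $\langle v_i,v_i\rangle=-1$. The
vector $H$ has $\langle H,H\rangle=\kappa\in\{1,2\}$. It is
primitive, and it is not characteristic because characteristic
vectors have square divisible by $8$. By Wall \cite{Wall}, if both
inertia indices of a unimodular lattice are at least $2$, then its
primitive non-characteristic vectors of a given square form one
orbit. Therefore we can choose the basis so that
\begin{equation}
H=e_1\ \ \text{if }n=3,\qquad H=e_1+e_2\ \ \text{if }n=4 .
\label{standard}
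\end{equation}
We call such a basis {\it standard}. Put $v_0=e_2$ if $n=3$, and
$v_0=e_1-e_2$ if $n=4$. Then $v_0,\dots,v_{10}$ is an orthogonal
basis of $K=H^\perp\subset\Lambda$, and
$\langle v_0,v_0\rangle=\kappa$. We write
$$
(a_0;a_1,\dots,a_{10})=a_0v_0-a_1v_1-\dots-a_{10}v_{10},
$$
and we use exponents for repeated entries.

The pair $\{A,B\}$ is determined by $\pm D$, where
$D=A-B=2A-mH\in K$. The vector $D+mH$ is characteristic, and
$\langle D,D\rangle=\kappa-10$. Hence
\begin{equation}
D=(a_0;a_1,\dots,a_{10}),\quad\text{all $a_i$ are odd},\quad
\sum_{i=1}^{10}a_i^2=\kappa a_0^2+10-\kappa .
\label{vectorD}
\end{equation}

\subsection{Enumeration of the arithmetic types}\label{subsecEnum}

For a hyperbolic lattice $S$, let $\cL(S)$ be the hyperbolic space of
positive lines in $S\otimes\br$. Choose a holomorphic $2$-form on $X$
whose class $\omega=\omega_++i\omega_-$ satisfies
$c(\omega)=\bar\omega$. It gives points $[\omega_+]\in\cL(M)$ and
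$[\omega_-]\in\cL(K)$, and $\omega_-$ is orthogonal to $D$.

We call $u\in K$ a {\it wall vector} if either
$$
\langle u,u\rangle=-1,\qquad\text{or}\qquad
\langle u,u\rangle=-2\ \text{ and }\ u+H\in2N .
$$
Vectors of the second kind exist only for $n=4$, since
$\frac12(u+H)$ must have integral square. By Lemma \ref{lemlattice},
they are the vectors $(a_0;a_1,\dots,a_{10})$ of square $-2$ in which
all of $a_1,\dots,a_{10}$ have parity opposite to that of $a_0$. In
both cases every wall vector satisfies
$\langle u,u\rangle\ge-\kappa$.

The point $[\omega_-]$ lies on no wall $u^\perp$. Indeed, a wall
vector of the first kind would be an algebraic class of
self-intersection $-2$ orthogonal to the ample class $H$. A wall
vector of the second kind would give an algebraic class
$E=\frac12(u+H)$ with $E^2=0$ and $E\cdot H=2$, contrary to
Riemann--Roch and \eqref{moving}.

The walls form a locally finite arrangement in $\cL(K)$. The
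reflections in wall vectors are automorphisms of $\Lambda$ fixing
$H$. So they preserve the arrangement, and they generate a group
which is transitive on its chambers. The only walls through $[v_0]$
are $v_1^\perp,\dots,v_{10}^\perp$. Let $P$ be the open chamber
containing $(1;\varepsilon^{10})$ for small $\varepsilon>0$. After a
change of the standard basis, we can assume that $[\omega_-]\in P$.

We represent the points of $\cL(K)$ by vectors
$x=(1;x_1,\dots,x_{10})$ with $\sum x_i^2<\kappa$. Then $P$ is
defined by the inequalities $x_i>0$, together with
\begin{equation}
\langle u,x\rangle>0\quad\text{for all wall vectors
$u=(a_0;\dots)$ with }a_0>0 .
\label{defP}
\end{equation}
The vector $(m;1^{10})$ is a wall vector in both cases. For $n=4$ the
vectors $v_0-2v_i$ are wall vectors too, and for $n=3$ we have
$\sum x_i^2<1$. It follows that on $P$
\begin{equation}
0<x_i<1,\qquad x_1+\dots+x_{10}<n .
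\label{ineqP}
\end{equation}

Let $r=(1;1^n,0^{10-n})$. Then $\langle r,r\rangle=-2$, and $r$ is
not a wall vector. Denote by $W$ the group of automorphisms of
$\Lambda$ generated by the permutations of $v_1,\dots,v_{10}$ and by
the reflection $s_r:x\mapsto x+\langle x,r\rangle r$. This group
fixes $H$.

\begin{lemma}\label{lemW}
The group $W$ preserves $P$.
\end{lemma}

\begin{proof}
This is clear for permutations. Since $s_r$ permutes the chambers, it
is enough to show that $r^\perp$ meets $P$. The vector
$y=(m;1^n,0^{10-n})$ has positive square and is orthogonal to $r$.
Let $u=(a_0;a_1,\dots,a_{10})$ be a wall vector with $a_0>0$. Then
$$
(a_1+\dots+a_n)^2\le n\sum_{i=1}^{10}a_i^2\le n\kappa(a_0^2+1)
\le n^2a_0^2 .
$$
If $a_1+\dots+a_n=na_0$, all these inequalities are equalities. This
forces $u=r$, which is excluded. So
$\langle u,y\rangle=na_0-(a_1+\dots+a_n)>0$. By local finiteness of
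the walls, $(m;1^n,\varepsilon^{10-n})$ gives a point of
$P\cap r^\perp$ for small $\varepsilon>0$.
\end{proof}

For $0\le k\le10$, put $D_k=(1;1^{10-k},(-1)^k)$.

\begin{lemma}\label{lemreduction}
Suppose that $D$ satisfies \eqref{vectorD} and that $D^\perp$ meets
$P$. Then $D$ is $W$-equivalent to $\pm D_k$ for some
$k\in\{0,1,2,3\}$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by $W$ and by $D\mapsto-D$. So we can
assume that $a_0>0$, that $a_0$ is minimal among the positive values
taken on $\pm WD$, and that $a_1\ge\dots\ge a_{10}$. Put
$S=a_1+\dots+a_n$. We claim that
\begin{equation}
S>\kappa a_0 .
\label{Noether}
\end{equation}

Suppose that $S\le\kappa a_0$, and let $x\in P$. If $a_n>0$, then
\eqref{ineqP} gives
$$
\sum_{i=1}^{10}a_ix_i\le\sum_{i=1}^n(a_i-a_n)x_i+a_n\sum_{i=1}^{10}x_i
<\sum_{i=1}^n(a_i-a_n)+na_n=S\le\kappa a_0 ,
$$
so $\langle D,x\rangle>0$. If $a_n<0$, let $D^+$ be obtained from $D$
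by replacing the negative entries by zeros. There are at least $11-n$
of them, and therefore
$$
\langle D^+,D^+\rangle\ge(\kappa-10)+(11-n)=-1 .
$$
Thus $D^+$ has $a_0>0$, and it is either a wall vector or a vector of
non-negative square. In both cases $\langle D^+,x\rangle>0$. Since
all $x_i$ are positive, again $\langle D,x\rangle>0$. So $D^\perp$
does not meet $P$, and this contradiction proves \eqref{Noether}.

The first coordinate of $s_r(D)$ is $a_0'=(1+\kappa)a_0-S$, and
$a_0'<a_0$ by \eqref{Noether}. If $a_0\ge3$, then
$$
S^2\le n(\kappa a_0^2+10-\kappa)<n(\kappa+2)a_0^2=n^2a_0^2 .
$$
This gives $a_0'>-a_0$, contrary to the minimality of $a_0$.

Hence $a_0=1$. By \eqref{vectorD}, all $a_i=\pm1$, so $D=D_k$ for
some $k$. By \eqref{Noether}, $S=n$, so $k\le10-n$. Finally,
$$
-s_r(D_k)=2r-D_k=(1;1^n,(-1)^{10-n-k},1^k)
$$
is a permutation of $D_{10-n-k}$. One of the numbers $k$ and $10-n-k$
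is at most $3$.
\end{proof}

We say that a regular system has {\it type} $k$ if its K3 datum has a
standard basis in which $[\omega_-]\in P$ and $D=\pm D_k$. By Lemmas
\ref{lemW} and \ref{lemreduction}, every regular system has at least
one of the types $0$, $1$, $2$, $3$.

\subsection{Connected components of moduli of regular systems}
\label{subsecPeriods}

We need the following facts about K3 surfaces; see also
\cite{Huybrechts}.

\smallskip
\noindent (K1) A Hodge isometry between the cohomology lattices of
two K3 surfaces which takes an ample class to an ample class is
induced by a unique isomorphism \cite{PS71}.

\noindent (K2) Let $\omega\in L\otimes\bc$ and $H\in L$ satisfy
$\omega^2=\omega\cdot H=0$, $\omega\cdot\bar\omega>0$ and $H^2>0$.
Suppose that no $v\in L$ with $v^2=-2$ is orthogonal to both $\omega$
and $H$. Then there is a marked K3 surface with period $\omega$ on
which $H$ is ample \cite{Kulikov77}.

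\noindent (K3) A K3 surface has a universal local deformation, whose
period map is a local isomorphism.

\noindent (K4) An ample class $H$ with $H^2=2$ defines a double
covering of $\bp^2$ ramified in a non-singular sextic. An ample class
$H$ with $H^2=4$ is very ample unless there is an algebraic class $v$
with $v^2=0$ and $v\cdot H\in\{1,2\}$ \cite{SaintDonat}.

\begin{theorem}\label{thetype}
If regular systems $f$ and $f'$ have the same type, then $f$ can be
joined by a path in $\cR$ to a system in the $G$-orbit of $f'$.
\end{theorem}

\begin{proof}
We mark the objects associated with $f'$ by a prime. The two standard
bases give an isometry $\Lambda'\to\Lambda$. By Lemma
\ref{lemlattice}, it extends to $N'\to N$. By (N1) and (N2), it
extends further to an isometry $\varphi:L'\to L$ with
$\varphi c'=c\varphi$. We have
\begin{equation}
\varphi(H')=H,\qquad\varphi(D')=\pm D,\qquad
\varphi[\omega_-']\in P .
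\label{marking}
\end{equation}

\smallskip
{\it Step 1: the walls in $\cL(M)$.} Let $T$ be the set of all
$t\in M$ with $t^2=-4$ and $t+H\in2L$. It is empty for $n=3$. For
$t\in T$, put $E_\pm=\frac12(H\pm t)$, so that $E_\pm^2=0$ and
$E_+\cdot E_-=2$. The formula
$$
\iota_t(x)=-x+(x\cdot E_-)E_++(x\cdot E_+)E_-
$$
defines an automorphism of $L$ which fixes $H$ and $t$ and equals
$-1$ on their orthogonal complement. It commutes with $c$ and
preserves $T$. It acts on $\cL(M)$ as the reflection in $t^\perp$,
and on $K$ as $-1$.

Let $P_+$ be the chamber of the arrangement $\{t^\perp:t\in T\}$ in
$\cL(M)$ which contains $[\omega_+]$. Neither $[\omega_+]$ nor
$\varphi[\omega'_+]$ lies on a hyperplane $t^\perp$, since $E_+$
would then be algebraic, contrary to \eqref{moving}. Composing
$\varphi$ with some of the $\iota_t$, we keep \eqref{marking} and
achieve that $\varphi[\omega_+']\in P_+$. Now the periods of both
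systems lie in
$$
\Omega=P_+\times(P\cap D^\perp).
$$
This is a connected manifold, as both factors are convex.

\smallskip
{\it Step 2: the remaining degenerations have codimension two.} Call
$v\in L$ {\it bad} if either $v^2=-2$ and $v\cdot H=0$, or $n=4$,
$v^2=0$ and $v\cdot H\in\{1,2\}$. Let $\Omega_v$ be the set of pairs
$([x_+],[x_-])\in\Omega$ with $v\cdot x_+=v\cdot x_-=0$. These sets
form a locally finite family, because $x_+$, $x_-$, $H$ span a
maximal positive subspace of $L\otimes\br$. We claim that each
non-empty $\Omega_v$ has codimension two.

Put $t=v+c(v)\in M$ and $u=v-c(v)\in\Lambda$, so that
$t^2+u^2=4v^2$.

Suppose first that $t=0$, that is, $v\in N$. If $v^2=-2$, then
$v\in\Lambda$ by Lemma \ref{lemlattice}, and $v$ is a wall vector of
the first kind. If $v^2=0$, then $v\cdot H=\langle2v,H\rangle$ is
even, because $2v$ is either in $2\Lambda$ or characteristic, and
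$\langle H,H\rangle=2$. So $v\cdot H=2$, and $2v-H$ is a wall vector
of the second kind. In both cases $\Omega_v$ is empty.

Thus, if $\Omega_v$ is non-empty, then $t\ne0$. Since $t$ is
orthogonal to a positive vector of $M\otimes\br$, we have
$t^2\le-4$. The codimension of $\Omega_v$ is two unless
$u\in\bq H+\bq D$. Let us exclude this possibility.

If $v^2=-2$, then $u$ is an integral multiple of the primitive vector
$D=\pm D_k$ of $\Lambda$. We have $u^2=-8-t^2\ge-4$, while
$D^2\le-16$. So $u=0$ and $v\in M$, which contradicts (N1).

If $v^2=0$, then $u=\alpha H+\beta D$ with
$\alpha=\frac12\,v\cdot H\in\{\frac12,1\}$. Hence
$$
4\le-t^2=u^2=4\alpha^2+\beta^2D^2\le4 .
$$
So $u=H$ and $t^2=-4$. Then $t+H=2v$, so $t\in T$, and $t^\perp$ does
not meet $P_+$. This proves the claim.

It follows that $\Omega^\circ=\Omega\setminus\bigcup_v\Omega_v$ is
open and connected. It contains the periods of $f$ and $f'$, by
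ampleness and \eqref{moving}.

\smallskip
{\it Step 3: from periods to systems.} Represent each point of
$\Omega^\circ$ by vectors $x_\pm$ with $x_+^2=x_-^2$, taken in the
same half-cones as $\omega_\pm$. Replacing $\omega'$ by $-\omega'$
and $\varphi$ by $-c\varphi$ if necessary, we can assume that
$\varphi(\omega'_\pm)$ lie in these half-cones too.

By (K2) and (K1), there is a unique marked K3 surface $X_x$ with
period $x=x_++ix_-$ on which $H$ is ample. The isometry $c$ takes $x$
to $\bar x$, and it takes $H$ to the class $-H$, which is ample on
the conjugate surface. By (K1), $c$ is induced by a unique
anti-holomorphic involution $\sigma_x$ of $X_x$. The classes $A$ and
$B$ are algebraic on $X_x$. By (K4), the system $|H|$ gives a double
plane or a quartic as in (b).

By (K3), $\sigma_x$ extends to the universal deformation of $X_x$,
and the surfaces corresponding to nearby points of $\Omega^\circ$ are
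real fibres of this deformation. So the pairs $(X_x,\sigma_x)$, with
the line bundles $H$, $A$, $B$, locally form a continuous family. In
such a family the absence of fixed points is a locally constant
property, and so is the sign of $j^2$ for each of the three bundles.
Since $\Omega^\circ$ is connected and contains the period of $f$, all
collections $(X_x,\sigma_x,H,\{A,B\})$ are K3 data.

By Lemma \ref{lemdatum}, they define a locally constant map from
$\Omega^\circ$ to the set of $G$-orbits of connected components of
$\cR$. This map is constant. By (K1), its values at the periods of
$f$ and $f'$ are the orbits of the components of $f$ and $f'$.
\end{proof}

\subsection{Geometric interpretation of the type in terms of the
index}\label{subsecIndex}

We now exhibit four systems with different absolute values of the
index. Consider
\begin{equation}
\begin{array}{ll}
f=\bigl(x(x^2-z^2),\ y(y^2-z^2),\ g(x,y,z)\bigr)
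&\text{for }n=3,\\[2pt]
f=\bigl(x^2-t^2,\ y^2-t^2,\ z^2-t^2,\ g(x,y,z,t)\bigr)
&\text{for }n=4 .
\end{array}
\label{examples}
\end{equation}
For $n=3$, the common projective zeros of the first two forms are the
nine points $p=(x,y,1)$ with $x,y\in\{0,\pm1\}$; put
$d(p)=(3x^2-1)(3y^2-1)$. For $n=4$, the common zeros of the first
three forms are the eight points $p=(x,y,z,1)$ with $x,y,z=\pm1$; put
$d(p)=8xyz$. If $g$ vanishes at none of these points, then
$f\in\cE$.

By Euler's identity, the Jacobian of $f$ at $\pm p$ equals
$m\,d(p)g(p)$. Let us count the preimages of $(0,\dots,0,1)$ under
$f/|f|$. For $n=3$, exactly one of the two directions $\pm p$ is a
preimage. For $n=4$, both are preimages if $g(p)>0$, neither is if
$g(p)<0$, and $\sum_p\sign d(p)=0$. In both cases we get
$$
\ind f=\sum_p\sign\bigl(d(p)g(p)\bigr).
$$
This gives the following values.
\begin{equation}
\begin{array}{c|l|c}
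n&\multicolumn{1}{c|}{g}&\ind f\\ \hline
3&z^3&1\\
3&z\bigl(2(x-z)^2+2y^2-z^2\bigr)&3\\
3&z\bigl(2(x+y-z)^2-z^2\bigr)&5\\
3&z(2x^2+2y^2-3z^2)&7\\ \hline
4&t^2&0\\
4&t(x+y+z+2t)&2\\
4&-t(x+y+z)&4\\
4&-t^2-t(x+y+z)-xy-yz-zx&6
\end{array}
\label{table}
\end{equation}

We can now prove the main result.

\begin{theorem}\label{themain}
Two systems in $\cN(3,3)$, or two systems in $\cN(4,2)$, lie in the
same connected component if and only if they have the same index.

The space $\cN(3,3)$ has exactly $8$ components, with indices $\pm1$,
$\pm3$, $\pm5$, $\pm7$. The space $\cN(4,2)$ has exactly $7$
components, with indices $0$, $\pm2$, $\pm4$, $\pm6$. All components
are represented by the systems \eqref{examples} with $\pm g$ taken
from \eqref{table}.

The same statements hold for the subspaces $\cE$ of systems without
non-trivial complex zeros.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be $\cN$ or $\cE$. Every component of $\mathcal U$
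meets $\cR$. By Lemma \ref{lemreduction} and Theorem \ref{thetype},
the group $G$ has at most four orbits on the set of components of
$\mathcal U$. The number $|\ind f|$ is $G$-invariant. So there are
exactly four orbits, represented by the four systems from
\eqref{table}.

The group $G$ acts on the set of components through the signs of the
determinants in the source and in the target. The index is multiplied
by the product of these signs. Each of our systems is fixed by an
element of $G$ with signs $(-,-)$. For $n=3$ this element is
$(-1,-1)$. For $n=4$ it is the transposition of $x$ and $y$, together
with the transposition of $f_1$ and $f_2$. Hence every orbit with
$|\ind f|\ne0$ consists of exactly two components, and their indices
are opposite.

The system of index $0$ is also fixed by $x\mapsto-x$, which has
signs $(-,+)$. So its orbit consists of one component.
\end{proof}

\begin{remark}
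The proof shows that all four types occur, that the type of a regular
system is unique, and that two regular systems have the same type
exactly when their indices have the same absolute value. Thus, up to
$G$, there are exactly four deformation classes of representations of
non-singular real ternary sextics as sums of three squares. The same
holds for representations of non-singular real quaternary quartics as
sums of four squares.
\end{remark}

\subsection{Application: Real endomorphisms of $\bp^2$ and $\bp^3$}
\label{subsecEnd}

The quotient $\cE/\br^\ast$ is the space of real morphisms
$\bp^{n-1}\to\bp^{n-1}$ given by forms of degree $m$. Since
$\ind(-f)=(-1)^n\ind f$, Theorem \ref{themain} gives the following
analogue of Brockett's theorem \cite{Brockett} on real rational
functions.

\begin{theorem}\label{theend}
The space of real morphisms $\bp^2\to\bp^2$ given by cubic forms has
exactly $4$ connected components, distinguished by
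$|\ind f|=1,3,5,7$. The space of real morphisms $\bp^3\to\bp^3$ given
by quadratic forms has exactly $7$ connected components,
distinguished by $\ind f=0,\pm2,\pm4,\pm6$.
\end{theorem}

\subsection{Application: Extreme rays of the cone dual to sums of
squares}\label{subsecSOS}

Let $R_d$ be the space of real forms of degree $d$ in $n$ variables.
In both our cases $\dim R_m=10$. Let $\Sigma^\ast$ be the cone of
linear functionals $\ell$ on $R_{2m}$ for which the quadratic form
$q_\ell(g)=\ell(g^2)$ on $R_m$ is non-negative. Evaluations at real
points span extreme rays of $\Sigma^\ast$. We call the other extreme
rays {\it non-trivial}. Blekherman \cite{Blekherman} proved that if
$\ell$ spans a non-trivial extreme ray, then the kernel of $q_\ell$
has dimension $n$, and its elements have no common non-trivial
complex zero.

Let $f\in\cE$, and let $J$ be its Jacobian. The algebra $\br[x]/(f)$
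is graded Gorenstein, with socle in degree $n(m-1)=2m$ spanned by
$J$. Let $\ell_f$ be the functional on $R_{2m}$ which vanishes on the
ideal $(f)$ and satisfies $\ell_f(J)=1$. It depends continuously on
$f$, and the kernel of $q_{\ell_f}$ is spanned by $f_1,\dots,f_n$.

By the Eisenbud--Levine--Khimshiashvili formula
\cite{EisenbudLevine}, $\ind f$ is the signature of the pairing
$\ell_f(ab)$ on the algebra, where $\ell_f$ is extended by zero to
the other degrees. The graded pieces of degree different from $m$
contribute nothing to this signature. So $\ind f$ is the signature of
the form $q_{\ell_f}$, which has rank $10-n$.

Hence $\ell_f\in\Sigma^\ast$ if and only if $\ind f=10-n$. In this
case $\ell_f$ spans an extreme ray. Indeed, any summand of $\ell_f$
in $\Sigma^\ast$ vanishes on the hyperplane $(f)\cap R_{2m}$, and so
it is proportional to $\ell_f$. The ray is non-trivial because the
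rank exceeds $1$. Conversely, by Blekherman's theorem, every
non-trivial extreme ray is obtained in this way from a suitably
ordered basis of its kernel.

So the set of non-trivial extreme rays is a continuous image of
$\{f\in\cE:\ind f=10-n\}$, which is connected by Theorem
\ref{themain}. We have proved the following.

\begin{theorem}\label{theSOS}
For ternary sextics and for quaternary quartics, the extreme rays of
the cone dual to sums of squares which are not spanned by point
evaluations form a path-connected set.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Agrachev} A. A. Agrachev, {\it Quadratic cohomology},
Arnold Math. J. {\bf 1} (2015), 37--58.

\bibitem{Arnold} V. I. Arnold, {\it Index of a singular point of a
vector field, the Petrovskii--Oleinik inequality, and mixed Hodge
structures}, Funct. Anal. Appl. {\bf 12} (1978), 1--12.

\bibitem{Blekherman} G. Blekherman, {\it Nonnegative polynomials and
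sums of squares}, J. Amer. Math. Soc. {\bf 25} (2012), 617--635.

\bibitem{BHORS} G. Blekherman, J. Hauenstein, J. C. Ottem,
K. Ranestad and B. Sturmfels, {\it Algebraic boundaries of Hilbert's
SOS cones}, Compos. Math. {\bf 148} (2012), 1717--1735.

\bibitem{Brockett} R. W. Brockett, {\it Some geometric questions in
the theory of linear systems}, IEEE Trans. Automat. Control {\bf 21}
(1976), 449--455.

\bibitem{ColliotThelene} J.-L. Colliot-Th\'el\`ene, {\it The
Noether--Lefschetz theorem and sums of $4$ squares in the rational
function field $\br(x,y)$}, Compos. Math. {\bf 86} (1993), 235--243.

\bibitem{DegtyarevItenberg} A. Degtyarev and I. Itenberg, {\it On
real determinantal quartics}, arXiv:1007.3028.

\bibitem{EisenbudLevine} D. Eisenbud and H. I. Levine, {\it An
algebraic formula for the degree of a $C^\infty$ map germ}, Ann. of
Math. {\bf 106} (1977), 19--44.

\bibitem{Huybrechts} D. Huybrechts, {\it Lectures on K3 surfaces},
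Cambridge University Press, 2016.

\bibitem{Khovanskii} A. G. Khovanskii, {\it Index of a polynomial
vector field}, Funct. Anal. Appl. {\bf 13} (1979), 38--45.

\bibitem{Kulikov77} Vik. S. Kulikov, {\it Degenerations of K3
surfaces and Enriques surfaces}, Math. USSR Izv. {\bf 11} (1977),
957--989.

\bibitem{Nikulin79} V. V. Nikulin, {\it Integral symmetric bilinear
forms and some of their applications}, Math. USSR Izv. {\bf 14}
(1980), 103--167.

\bibitem{NikulinSaito} V. V. Nikulin and S. Saito, {\it Real K3
surfaces with non-symplectic involution and applications. II},
Proc. London Math. Soc. {\bf 95} (2007), 20--48.

\bibitem{PS71} I. I. Piatetski-Shapiro and I. R. Shafarevich, {\it A
Torelli theorem for algebraic surfaces of type K3}, Math. USSR Izv.
{\bf 5} (1971), 547--588.

\bibitem{SaintDonat} B. Saint-Donat, {\it Projective models of K3
surfaces}, Amer. J. Math. {\bf 96} (1974), 602--639.

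\bibitem{Segal} G. Segal, {\it The topology of spaces of rational
functions}, Acta Math. {\bf 143} (1979), 39--72.

\bibitem{Vassiliev1} V. A. Vassiliev, {\it Homology of spaces of
non-resultant polynomial systems in $\br^2$ and $\bc^2$},
arXiv:1409.6005.

\bibitem{Vassiliev2} V. A. Vassiliev, {\it Homology groups of spaces
of non-resultant quadratic polynomial systems in $\br^3$},
arXiv:1412.8194.

\bibitem{Vinberg} E. B. Vinberg, {\it On groups of unit elements of
certain quadratic forms}, Math. USSR Sb. {\bf 16} (1972), 17--35.

\bibitem{Wall} C. T. C. Wall, {\it On the orthogonal groups of
unimodular quadratic forms}, Math. Ann. {\bf 147} (1962), 328--338.

\end{thebibliography}

\end{document}
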